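\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algpseudocode}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Rlo}{\underline{\mathcal R}}
\newcommand{\Rup}{\overline{\mathcal R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{On the minimal asymptotic variance of the auxiliary particle filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest asymptotic variance that an auxiliary particle filter (APF) with given proposal kernels can have over a whole run. The estimates may refer to several time points, and the observations may be fixed in advance or revealed one at a time. The same constant is a local minimax lower bound for every algorithm that draws equally many samples from the proposal kernels at each step. We construct an APF that learns its own first-stage weights at an asymptotically negligible cost. It comes within any prescribed factor $1+\epsilon$ of the bound under a second moment condition, and attains the bound under a logarithmically stronger one. No smoothness, compactness or mixing is needed. Under second moments alone, we prove that no single algorithm attains the bound for all models.
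\end{abstract}

\section{Introduction}

In a \emph{state space model}, a hidden Markov chain $\{X_k\}$ is seen through noisy observations $\{Y_k\}$. Inference rests on expectations under the \emph{smoothing distributions}, the laws of $X_{0:k}=(X_0,\dots,X_k)$ given $Y_{0:k}$. \emph{Particle filters} approximate these laws by weighted samples, which are updated by selecting particles and extending them with draws from a proposal kernel. In the \emph{auxiliary particle filter} (APF) of \citet{PS}, the user steers the selection through \emph{first-stage weights}. This article is about how much can be gained from that freedom, and how to gain it.

\citet[Theorem~4.1]{DMO} found the first-stage weights that minimise the increase of asymptotic variance in one iteration, for one test function and multinomial resampling. Their weights depend on the quantity being estimated, and can be arbitrarily poor for later estimates (Section~\ref{sec:simple}). \citet{CDGG} optimised all iterations jointly, again with multinomial resampling, for one terminal expectation and with weights that are not computable in general. \citet{GCW} showed that ordered resampling can remove the selection noise from the central limit theorem (CLT), and discussed one-step optimal weights in that setting; see also \citet{W}. Related results concern the \emph{weighted ensemble} method of \citet{HK}, for Markov chains without observations. \citet{A} showed that an allocation proportional to a conditional standard deviation minimises the mutation noise, and left the large sample limit open. For ergodic averages, \citet{WAS} proved a lower bound among weighted ensemble schemes and approached it with a scheme built from the unknown variance function. Practical tuning of the weights within parametric families is studied by \citet{CMO}, and tuning of the sample sizes by \citet{LW}.

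These results leave three questions. Which weights are optimal for a filter that runs online, reports at many times, and cannot see future observations? Can some other use of the same simulations beat the best APF? Can the optimum be reached without first knowing the answer? We settle all three for an arbitrary finite horizon. The optimal weights and the minimal variance $\sigma_*^2$ are given in \eqref{eq:opt}. Theorem~\ref{th:lower} shows that no simulation algorithm, however adaptive or biased, has local minimax risk below $\sigma_*^2$. Theorem~\ref{th:main}, our main result, shows that a self-tuning APF attains $\sigma_*^2$. With a tuning that does not depend on the model, this needs slightly more than second moments, and Theorem~\ref{th:impossible} shows that some such margin is necessary.

Several of our tools are borrowed. Selection within cells comes from the weighted ensemble method, and the floor on the weights is the defensive mixture of \citet{H}. Learning an allocation on refining strata was studied for a single noisy integral by \citet{CM}. The lower bound uses the van Trees argument \citep{GL} with perturbations that make all sampling points equally informative, as \citet{Arm} does for treatment assignment in experiments.

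Section~\ref{sec:impl} compares the various optima on examples and gives the online weights explicitly for the linear Gaussian model. All proofs are in Appendix~\ref{sec:proofs}.

\section{Notation and basic concepts}

\subsection{Model description}

The state space $\X$ and the observation space are standard Borel, $\X^0$ is a single point, and the horizon $n$ is fixed. For $0\le k\le n$, the \emph{proposal kernel} $R_k$ from $\X^k$ to $\X^{k+1}$ appends a coordinate $x_k$ to the path $x_{0:k-1}$, and $G_k:\X^{k+1}\to[0,\infty)$ is a weight function. Both depend measurably on $y_{0:k}$. Let $\gamma_{-1}$ be the unit mass on $\X^0$, and put
\[
\gamma_kF=\gamma_{k-1}R_k(G_kF),\qquad Z_k=\gamma_k1,\qquad \phi_k=\gamma_k/Z_k ,
\]
where we assume $0<Z_k<\infty$. For a state space model with transition kernel $Q$ and observation density $g$, take $G_k=g(y_k|x_k)\,\ud Q/\ud R_k$, with the initial law in place of $Q$ when $k=0$. Then $\phi_k$ is the smoothing distribution. We write $|\cdot|$ for the Euclidean norm, regard functions on $\X^k$ also as functions on $\X^{k+1}$, and set ratios with zero denominator to zero.

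The record $Y=Y_{0:n}$ has an arbitrary law $\Lambda$. A point mass gives the usual setting of a \emph{fixed record}. Taking for $\Lambda$ the law of the observations under the model gives \emph{online filtering}. We write $\Lambda_k$ for the conditional law of $Y$ given $Y_{0:k}$, and $\E_k$ for integration of the record against $\Lambda_k$ with everything else held fixed. Dependence on the record is left implicit.

The target is the vector $\theta\in\R^p$ with entries $\theta_i=\phi_{m_i}f_i$, where $f_i\in\mathsf L^1(\phi_{m_i})$ and $\max_im_i=n$. For instance, $\theta$ may list the filter means at all times. Define $H_{m,m}F=G_mF$, $H_{k,m}F=G_kR_{k+1}H_{k+1,m}F$ for $k<m$, and $H_{k,m}=0$ for $k>m$. With $\bar f_i=1+|f_i-\theta_i|$, let $\psi_k,\bar\psi_k:\X^{k+1}\to\R^p$ have entries
\[
\psi_{k,i}=H_{k,m_i}(f_i-\theta_i)/Z_{m_i},\qquad \bar\psi_{k,i}=H_{k,m_i}\bar f_i/Z_{m_i}.
\]
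These are well defined $\gamma_{k-1}R_k$-almost everywhere, and are set to zero elsewhere. The function $\psi_k$ measures the influence of a particle at time $k$ on the estimates.

\subsection{The auxiliary particle filter}

Put $\gamma^N_{-1}=\gamma_{-1}$. Round $k$ starts from a weighted sample $\gamma^N_{k-1}=\sum_j\omega^j\delta_{\xi^j}$. Using only $Y_{0:k}$, its own past and fresh randomness, the filter chooses first-stage weights $t^j>0$. It then draws offspring numbers with conditional means $N\omega^jt^j$ and sum at most $N$. Each offspring $\xi'$ of $\xi^j$ is drawn independently from $R_k(\xi^j,\cdot)$ and receives the weight $G_k(\xi')/(Nt^j)$. This defines $\gamma_k^N$, and the estimates are
\[
\hat\theta_i=\gamma^N_{m_i}f_i\big/\gamma^N_{m_i}1 .
\]
We call every such scheme an APF. In the \emph{multinomial} APF with weight functions $t_k$, the $N$ parents are drawn independently and $t^j=t_k(\xi^j)/\gamma^N_{k-1}t_k$. For a fixed record and $p=1$, the recursion in \citet[Theorem~3.2]{DMO} unrolls, after a shift of index, to the asymptotic variance
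\begin{equation}\label{eq:mult}
\sum_{k=0}^n\gamma_{k-1}t_k\;\gamma_{k-1}\big(t_k^{-1}R_k\psi_k^2\big).
\end{equation}
The $k$th term is least for $t_k=(R_k\psi_k^2)^{1/2}$. For $k=n$ these are the weights of \citet{DMO}, and using them for all $k$ corresponds to the optimum of \citet{CDGG}.

Our standing assumption is that some multinomial APF has finite mean variance for the envelopes $\bar f_i$.
\begin{itemize}
\item[\bf(A1)] \emph{There are functions $\tau_k:\X^k\to(0,\infty)$, depending on $y_{0:k}$, such that $\E B_k<\infty$ for $0\le k\le n$, where $B_k=\gamma_{k-1}\tau_k\;\gamma_{k-1}(\tau_k^{-1}R_k|\bar\psi_k|^2)$.}
\end{itemize}
The second factor of $B_k$ is positive, so $\gamma_{k-1}\tau_k<\infty$ almost surely. The multinomial APF with weights $\tau_k$ is called the \emph{reference filter}. The choice $\tau_k\equiv1$ gives the ordinary particle filter.

\subsection{Simulation algorithms and their risk}

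A \emph{call} $(k,x)$ returns a fresh draw from $R_k(x,\cdot)$. A \emph{simulation algorithm} runs in rounds $0,\dots,n$. In round $k$ it knows $Y_{0:k}$ and makes at most $N$ \emph{main} calls to $R_k$, at arbitrary points. It may also make \emph{auxiliary} calls at any moment, to any kernel and for any real or fictitious record; their total number is bounded by a deterministic $o(N)$. The calls and the output $\hat\theta$ are arbitrary measurable functions of the observations revealed so far, the earlier answers and an independent random seed. For a fixed record, main calls to different kernels may be interleaved in any order, so look-ahead and multi-pass methods are included.

An algorithm tailored to one model could simply print $\theta$. As in asymptotic statistics, we exclude this by testing it also on nearby models. Put
\[
r_N(c)=\sup_{R'}\E'\big[c\wedge N|\hat\theta-\theta'|^2\big].
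\]
The supremum is over kernels $R'_k$, depending on $y_{0:k}$, with $|\ud R_k'/\ud R_k-1|\le c/\sqrt N$ everywhere. Under $\E'$ the calls are answered by $R'$, and $\theta'$ is the target defined by $R'$; the objects $G_k$, $f_i$ and $\Lambda$ are unchanged. The lower and upper \emph{local minimax risks} are
\[
\Rlo=\lim_{c\to\infty}\liminf_{N\to\infty}r_N(c),\qquad \Rup=\lim_{c\to\infty}\limsup_{N\to\infty}r_N(c).
\]
The kernels are thus treated as separate black boxes. Methods that redesign the proposals, or exploit their inner structure as quasi-Monte Carlo does, address a different problem.

\section{Lower bounds for the produced approximations}

Define
\begin{equation}\label{eq:opt}
v_k=\Big(\E_k\big[R_k|\psi_k|^2-|R_k\psi_k|^2\big]\Big)^{1/2},\qquad
s_k=\gamma_{k-1}v_k,\qquad
\sigma_*^2=\sum_{k=0}^n\E s_k^2 .
\end{equation}
The function $v_k$ on $\X^k$ depends on the record only through $Y_{0:k}$, so it can serve as a first-stage weight function in an online filter. By the Cauchy--Schwarz inequality, $\E s_k^2\le\E B_k$. For a fixed record and $p=1$, $\sigma_*^2$ is strictly smaller than the infimum of \eqref{eq:mult}, unless $R_k\psi_k=0$ almost everywhere for every $k$.

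For APFs, $\sigma_*^2$ is a bound at the given model and for every sample size. It concerns the linearised error $\Delta_i=\gamma^N_{m_i}(f_i-\theta_i)/Z_{m_i}$, from which CLTs for $\hat\theta_i$ are derived. The argument adapts those of \citet{A} and \citet{WAS}.

\begin{proposition}\label{prop:finite}
Assume \textup{(A1)}. Every APF satisfies $N\,\E|\Delta|^2\ge\sigma_*^2$ for all $N\ge1$.
\end{proposition}

The next result needs neither unbiasedness nor any particle structure.

\begin{theorem}\label{th:lower}
Assume \textup{(A1)}. Every simulation algorithm satisfies $\Rlo\ge\sigma_*^2$.
\end{theorem}

The proofs are in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\section{Learning asymptotically optimal first-stage weights}

To reach $\sigma_*^2$, a filter must allocate its particles according to $v_k$ and also make the selection noise negligible. The two aims conflict where $v_k$ is small, since few particles are then kept there. We resolve this by dividing $\X^k$ into cells and estimating in each cell the combined noise of selection and mutation.

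Fix partitions $\mathcal P_{k,J}$ of $\X^k$ with at most $J$ cells, which are nested as $J$ grows and together generate the $\sigma$-field. One can use the first $\lfloor\log_2J\rfloor$ sets of any generating sequence. Put
\[
J=\lfloor N^{1/11}\rfloor,\qquad M=J^6,
\]
and let $\Pi_J$ be the projection of $\R^p$ onto the centred ball of radius $J$. In round $k$ write $\mu^N=\tau_k\gamma^N_{k-1}$. For a cell $C$ with $\mu^N(C)>0$, write $\mu^N_C$ for $\mu^N$ conditioned on $C$. A \emph{probe} of $C$ is the following experiment, made with auxiliary calls.
\begin{enumerate}
\item Draw a record $y$ from $\Lambda_k$. Run the reference filter on $y$ with $M$ particles, obtaining measures $\check\gamma_m$, their masses $\check Z_m$ and an estimate $\check\theta$.
\item Draw $x'$ from $\mu^N_CR_k$. Starting from the one-point sample $\Gamma_k=G_k(x')\delta_{x'}$, run rounds $k+1,\dots,n$ of the reference filter on $y$ with $M$ particles, obtaining measures $\Gamma_m$. With $\Gamma_m=0$ for $m<k$, put
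\[
\hat\psi_i(x')=\Gamma_{m_i}(f_i-\check\theta_i)/\check Z_{m_i},\qquad \hat\zeta(x')=\Pi_J\big(\hat\psi(x')/\tau_k(x')\big).
\]
\item Repeat step 2 independently to get $\hat\zeta(x'')$, and return $\frac12|\hat\zeta(x')-\hat\zeta(x'')|^2$.
\end{enumerate}

\begin{algorithm}[h]
\caption{Round $k$ of the self-tuning APF, with floor $\epsilon_N\in(0,1]$}\label{alg}
\begin{algorithmic}[1]
\For{each $C\in\mathcal P_{k,J}$ with $\mu^N(C)>0$}
\State let $\hat\sigma_C^2$ be the average of $J^3$ independent probes of $C$.
\EndFor
\State Set $\hat s=\sum_C\mu^N(C)\hat\sigma_C$.
\For{each $C\in\mathcal P_{k,J}$ with $\mu^N(C)>0$}
\State set $N_C=\Big\lceil\dfrac{N-J}{1+\epsilon_N}\,\mu^N(C)\Big(\dfrac{\hat\sigma_C}{\hat s}+\dfrac{\epsilon_N}{\mu^N1}\Big)\Big\rceil$;
\State draw $N_C$ independent pairs $\xi\sim\mu^N_C$, $\xi'\sim R_k(\xi,\cdot)$;
\State give each $\xi'$ the weight $G_k(\xi')\mu^N(C)/\{N_C\tau_k(\xi)\}$.
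\EndFor
\State Let $\gamma_k^N$ be the resulting weighted sample.
\end{algorithmic}
\end{algorithm}

Since $\sum_CN_C\le N$, Algorithm~\ref{alg} is an APF. Its first-stage weight function is
\[
t_k^N=\rho\,\tau_k,\qquad\text{where }\rho=\rho_C=\frac{N_C}{N\mu^N(C)}\text{ on }C .
\]
The probes use $O(J^{10})=o(N)$ calls, and the kernels are accessed only through calls. For a fixed record, drawing from $\Lambda_k$ is trivial. For online filtering, it can be replaced by forward simulation of the model from a particle approximation (Section~\ref{sec:pf3}, Step~1).

\begin{itemize}
\item[\bf(A2)] \emph{For all $k$, $\E_k\,\gamma_{k-1}R_k\big\{\tau_k^{-1}|\psi_k|^2\log(1+|\psi_k|/\tau_k)\big\}<\infty$ almost surely.}
\end{itemize}

\begin{theorem}\label{th:main}
Assume \textup{(A1)}. Then the following holds for Algorithm~\ref{alg}.
\begin{itemize}
\item[i)] If $\epsilon_N\equiv\epsilon$, then $\Rup\le(1+\epsilon)\sigma_*^2$.
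\item[ii)] For a suitable sequence $\epsilon_N\to0$, which may depend on the model, $\Rlo=\Rup=\sigma_*^2$. Under \textup{(A2)} one can always take $\epsilon_N=1/\log N$.
\item[iii)] For these sequences, $\gamma^N_{k-1}|t_k^N-v_k/s_k|\to0$ in probability on $\{s_k>0\}$. Moreover, for all $\lambda\in\R^p$,
\[
\E\big[e^{\mathrm i\sqrt N\lambda\cdot(\hat\theta-\theta)}\,\big|\,Y\big]\xrightarrow{\ \Prob\ }e^{-\lambda\cdot V\lambda/2},\qquad
V=\sum_{k=0}^ns_k\,\gamma_{k-1}\big(v_k^{-1}\Cov_{R_k}\psi_k\big),
\]
and $\E\tr V=\sigma_*^2$. In particular, for a fixed record and $p=1$, $\sqrt N(\hat\theta-\theta)$ converges in law to $\mathcal N(0,\sigma_*^2)$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:pf3}. Together with Theorem~\ref{th:lower}, this shows that under (A1) alone \emph{the minimum of the risk over all simulation algorithms exists, equals $\sigma_*^2$, and is attained by an APF}. The result is asymptotic for a fixed horizon. The exponents in $J$ and $M$ were chosen to keep the proof short, and we make no claim about moderate $N$.

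The logarithm in (A2) can be replaced by any nondecreasing function $\ell\ge1$ tending to infinity, with $\epsilon_N=\ell(J)^{-1}\vee J^{-1/2}$. One would like to drop it altogether and have one algorithm that is exactly efficient whenever (A1) holds. This is impossible, already for a nonlinear Gaussian model with one transition. Take $n=1$, a fixed record, $G_0=G_1=1$, the target function $f(x_{0:1})=x_1$, and
\begin{equation}\label{eq:family}
X_0\text{ uniform on }(0,1],\qquad X_1=h(X_0)+X_0^2W,\qquad W\sim\mathcal N(0,1).
\end{equation}
Calls at $x_0\notin(0,1]$ return standard normal draws. Here $h$ ranges over the space $\mathcal H$ of continuous, square integrable functions on $(0,1]$. This is a Fr\'echet space for simultaneous convergence in $\mathsf L^2$ and uniformly on compact sets. Every such model satisfies (A1) with $\tau_k\equiv1$.

\begin{theorem}\label{th:impossible}
If one simulation algorithm has $\Rup<\infty$ for every $h\in\mathcal H$, then it has $\Rlo>\sigma_*^2$ for all $h$ in a dense open subset of $\mathcal H$.
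\end{theorem}

Hence no algorithm achieves Theorem~\ref{th:main}\,i) with $\epsilon=0$ for all models. The proof is in Section~\ref{sec:pf4}.

\section{Examples}\label{sec:impl}

Throughout this section the proposal is the transition kernel of the hidden chain.

\subsection{Three elementary models}\label{sec:simple}

\emph{One-step optimal weights can lose an unbounded factor.} Let $G_k\equiv1$, let $X_0$ be uniform on $\{\delta,1\}$ with $0<\delta<1$, and let $X_1=X_2$ be an independent fair sign. The targets are $x_0x_1$ at time~1 and $x_2$ at time~2. The one-step optimal weight function in round~1 is $t_1=x_0$. By \eqref{eq:mult} it gives the second estimate a variance of at least $1/(4\delta)$, whereas $\sigma_*^2=\{\E(1+X_0^2)^{1/2}\}^2\le2$.

\emph{So can the best multinomial weights.} Let $G_k\equiv1$, let $X_k$ be a sum of $k+1$ independent standard normal steps, and take the target $x_n$. Then $\psi_k=x_k$ and $\sigma_*^2=n+1$. The minimum of \eqref{eq:mult} is at least $\sum_{k=1}^n(\E|X_{k-1}|)^2=n(n+1)/\pi$.

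\emph{The online optimum is not an average of fixed-record optima.} Let $X_0$ be uniform on $\{1,\dots,d\}$ and let $X_1=X_2=\pm X_0$ with a fair sign. Let $Y_0,Y_1$ be constant, let $Y_2=|X_2|$, and take the target $\operatorname{sign}x_2$. Only round~1 contributes, and $\psi_1=d\,\ind\{x_0=y_2\}\operatorname{sign}x_1$. So $\sigma_*^2=1$ for each fixed record, but $\sigma_*^2=d$ online.

\subsection{Linear Gaussian model}

Let $X_k=aX_{k-1}+W_k$ and $Y_k=X_k+W'_k$, where $X_0$ and the noise variables are independent nondegenerate Gaussians. Consider online estimation of the filter means at all times $m\le n$.

Let $z$ be $x_k$ standardised under $\phi_k$. For $m\ge k$, the law of $z$ given $Y_{0:m}$ is $\mathcal N(\varrho U,1-\varrho^2)$, where $U$ is standard normal under $\Lambda_k$ and $\varrho=\varrho_{k,m}\in[0,1)$. Let $c_{k,m}$ be the slope of $z\mapsto\E[X_m|z,Y_{0:m}]$. Both constants are deterministic. We have $\psi_{k,m}=c_{k,m}Z_k^{-1}G_k\,(z-\varrho U)L(z,U)$, where $L$ is the density of $\mathcal N(\varrho U,1-\varrho^2)$ relative to $\mathcal N(0,1)$. Differentiating Mehler's expansion of $L$ in Hermite polynomials with respect to $U$ gives
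\[
(z-\varrho U)L(z,U)=(1-\varrho^2)\sum_{j\ge0}\frac{\varrho^{j}}{j!}\mathrm{He}_{j+1}(z)\mathrm{He}_{j}(U).
\]
By orthogonality in $U$, the optimal online weights satisfy
\[
v_k^2(x)\propto\sum_{m=k}^nc_{k,m}^2(1-\varrho_{k,m}^2)^2\sum_{j\ge0}\frac{\varrho_{k,m}^{2j}}{j!}\Var_{R_k(x,\cdot)}\big[G_k\mathrm{He}_{j+1}(z)\big].
\]
The term $m=k$ is the squared one-step weight, with a variance in place of a second moment. The other terms account for the observations still to come.

Here (A1) and (A2) hold with $\tau_k\equiv1$. Indeed, standardising under the predictive law instead gives $Z_{k-1}\bar\psi_{k,m}\le K(1+|z|+|U|)L(z,U)$, with a constant $K$ and another $\varrho<1$. The product of $L^2$ and the standard normal density of $(z,U)$ is proportional to the exponential of a negative definite quadratic form. So the bound has a finite moment of some order above two.

\appendix
\section{Proofs}\label{sec:proofs}

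\subsection{Preliminaries and proof of Proposition~\ref{prop:finite}}\label{sec:pf1}

For an APF, let $\mathcal G_k$ be generated by $Y_{0:k}$ and everything drawn before the selection in round $k$, including the probes. Let $\mathcal F_k=\mathcal G_k\vee\sigma(Y)$. Given $\mathcal G_k$, the record has law $\Lambda_k$. For a function $\varphi$ on $\X^{k+1}$, possibly depending on $Y$, put
\[
D_k(\varphi)=\sum\frac{\varphi(\xi')}{Nt^j}-\gamma^N_{k-1}R_k\varphi .
\]
Here and below, such sums run over the offspring $\xi'$ of round $k$, and $j$ is the index of the parent. We have $\E[D_k(\varphi)|\mathcal F_k]=0$ and hence $\E[\gamma_k^N|Y]=\gamma_k$. Telescoping gives
\begin{equation}\label{eq:tele}
\gamma_m^NF-\gamma_mF=\sum_{k=0}^mD_k(H_{k,m}F),\qquad\text{so that}\qquad\Delta=\sum_{k=0}^nD_k(\psi_k).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Split $D_k(\psi_k)$ into the mutation part $\sum\{\psi_k(\xi')-R_k\psi_k(\xi^j)\}/(Nt^j)$ and the remaining selection part. By (A1) these parts are the increments of an integrable martingale with terminal value $\Delta$. We may assume $\E|\Delta|^2<\infty$, and then they are orthogonal. The mutation part has second moment
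\[
\E\sum\frac{v_k^2(\xi^j)}{(Nt^j)^2}\ge\frac1N\,\E\Big(\sum\frac{v_k(\xi^j)}{Nt^j}\Big)^2\ge\frac{\E s_k^2}N ,
\]
because the sum has at most $N$ terms and the sum in brackets has conditional mean $s_k$ given $Y$.
\end{proof}

\begin{lemma}\label{lem:L1}
Suppose that the parent--offspring pairs of round $k$ are independent given $\mathcal F_k$, and that $t^j\ge\delta\,\tau_k(\xi^j)/\gamma^N_{k-1}\tau_k$ for a constant $\delta>0$. Then
\[
\E\big[|D_k(\varphi)|\,\big|\,Y\big]\le(\delta N)^{-1/2}\big\{\gamma_{k-1}\tau_k\;\gamma_{k-1}(\tau_k^{-1}R_k|\varphi|^2)\big\}^{1/2}.
\]
\end{lemma}

\begin{proof}
By independence, $\E[|D_k(\varphi)|^2|\mathcal F_k]\le(\delta N)^{-1}\gamma^N_{k-1}\tau_k\;\gamma^N_{k-1}(\tau_k^{-1}R_k|\varphi|^2)$. Take square roots, and use the Cauchy--Schwarz inequality and $\E[\gamma^N_{k-1}|Y]=\gamma_{k-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:pf2}

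Call $(b_k)_{k\le n}$ a \emph{test family} if
\begin{equation}\label{eq:test}
b_k(y,x')=\sum_{j=1}^{q}\ind_{A_j}(y)\,e_{k,j}(y_{0:k},x'),\qquad x'\in\X^{k+1},
\end{equation}
where the $e_{k,j}$ are bounded and $\R^p$-valued with $R_ke_{k,j}\equiv0$, and the $A_j$ are disjoint sets of records on which $\max_i\phi_{m_i}\bar f_i$ is bounded. For $a>0$, $\beta=(\beta_1,\dots,\beta_q)\in[-a,a]^{pq}$ and large $N$, define kernels by
\[
\ud R_k^\beta/\ud R_k=1+N^{-1/2}\textstyle\sum_j\beta_j\cdot e_{k,j}.
\]
Let $\beta$ be independent of $Y$, with independent coordinates of density $a^{-1}\cos^2\{\pi u/(2a)\}$ on $[-a,a]$. This density has Fisher information $\pi^2/a^2$. Write $\bar\E$ for expectation when $\beta$ is drawn in this way and the calls are answered by $R^\beta$.

\begin{lemma}\label{lem:vt}
For every simulation algorithm, test family and $a>0$,
\[
\Rlo\ge2\sum_{k=0}^n\E\,\gamma_{k-1}R_k(\psi_k\cdot b_k)-\frac{p\pi^2}{a^2}-\limsup_{N\to\infty}\frac1N\,\bar\E\sum_{\text{\rm main calls }(k,x)}R_k|b_k|^2(x).
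\]
\end{lemma}

\begin{proof}
Fix $y\in A_j$ and write $\partial_i=\partial/\partial\beta_{j,i}$. The target under $R^\beta$ satisfies
\[
\theta_i^\beta-\theta_i=\phi_{m_i}\{(f_i-\theta_i)P_i\}/\phi_{m_i}P_i,\qquad P_i=\textstyle\prod_{k\le m_i}\ud R_k^\beta/\ud R_k .
\]
Hence, uniformly in $\beta$ and $y\in\bigcup_jA_j$, we have $|\theta^\beta-\theta|\le K/\sqrt N$ for a constant $K$, and
\begin{equation}\label{eq:deriv}
\sqrt N\,\partial_i\theta_i^\beta\to\sum_{k\le m_i}\phi_{m_i}\{(f_i-\theta_i)b_{k,i}\}=\sum_{k=0}^n\gamma_{k-1}R_k(\psi_{k,i}b_{k,i}).
\end{equation}
Let $\tilde\theta$ be the projection of $\hat\theta$ onto the ball with centre $\theta$ and radius $K/\sqrt N$, and put $T=\sqrt N(\tilde\theta-\theta^\beta)$. Then $|T|^2\le4K^2\wedge N|\hat\theta-\theta^\beta|^2$.

Given $y$ and $\beta$, the seed and the answers have a density relative to their law at $\beta=0$. It is the product of the factors $\ud R^\beta/\ud R$ over all calls, which is bounded and polynomial in $\beta$. Let $\Xi_i$ be $\partial_i$ of the logarithm of this density times the prior density. For $y\notin\bigcup_jA_j$ put $T=\Xi=0$. For $c$ large, independently of $N$,
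\[
r_N(c)\ge\bar\E|T|^2\ge2\bar\E(T\cdot\Xi)-\bar\E|\Xi|^2 .
\]
The prior density vanishes at $\pm a$, so integration by parts gives $\bar\E[T_i\Xi_i|Y]=\sqrt N\,\bar\E[\partial_i\theta_i^\beta|Y]$ on $\bigcup_jA_j$. By \eqref{eq:deriv}, $2\bar\E(T\cdot\Xi)$ tends to the first term of the claimed bound.

The vector $\Xi$ is the prior score plus one martingale difference for each call, and these terms are orthogonal. The prior contributes at most $p\pi^2/a^2$ to $\bar\E|\Xi|^2$. A main call $(k,x)$ contributes $N^{-1}\{1+O(N^{-1/2})\}R_k|b_k|^2(x)$. Each auxiliary call contributes $O(1/N)$, and there are $o(N)$ of them.
\end{proof}

We now choose the test family. Fix $k$ and write $\|\chi\|=(\E_kR_k|\chi|^2)^{1/2}$, which is a function of $y_{0:k}$ and $x\in\X^k$. With $\tilde\psi=\psi_k-R_k\psi_k$ we have $\|\tilde\psi\|=v_k$. By (A1), $\tilde\psi$ is square integrable for the measure
\[
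\mathbb M(\ud y,\ud x')=\Lambda(\ud y)\,(\gamma_{k-1}\tau_k)\,\tau_k^{-1}(x')\,\gamma_{k-1}R_k(\ud x').
\]
The sets $\{Z_{k-1}\gamma_{k-1}\tau_k\le r\tau_k\}\cap\{\max_i\phi_{m_i}\bar f_i\le r\}$ have finite $\mathbb M$-measure and increase to a set of full measure. The indicators of their intersections with rectangles span a dense subspace of $\mathsf L^2(\mathbb M)$. Centring by $R_k$ is a contraction of $\mathsf L^2(\mathbb M)$. So, given $\eta>0$, there is $\chi$ of the form \eqref{eq:test} with $\mathbb M|\chi-\tilde\psi|^2\le\eta^2$. By the Cauchy--Schwarz inequality, $\E\gamma_{k-1}\|\chi-\tilde\psi\|\le\eta$.

For $K,\delta>0$ put
\[
\kappa_k=s_k\wedge K,\qquad b_k=\frac{\kappa_k\,\chi}{\|\chi\|\vee\delta}.
\]
After a common refinement of the sets $A_j$, these functions form a test family. We have $\|b_k\|\le\kappa_k$ at \emph{every} $x$. The locations of the main calls to $R_k$ are conditionally independent of $Y$ given $Y_{0:k}$; for a fixed record this is true in any order of calls. The upper limit in Lemma~\ref{lem:vt} is therefore at most $\sum_k\E\kappa_k^2$. Moreover,
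\[
\E_kR_k(\psi_k\cdot b_k)\ge\frac{\kappa_k\|\chi\|^2}{\|\chi\|\vee\delta}-\kappa_k\|\chi-\tilde\psi\| .
\]
As $\delta\downarrow0$, the right side increases to a limit that is at least $\kappa_kv_k-2K\|\chi-\tilde\psi\|$. For small $\delta$ we thus have $\E\gamma_{k-1}R_k(\psi_k\cdot b_k)\ge\E\kappa_k^2-3K\eta$, and the lemma gives
\[
\Rlo\ge\sum_k\E(s_k\wedge K)^2-6(n+1)K\eta-p\pi^2/a^2 .
\]
Let $a\to\infty$ and $\eta\to0$, and then $K\to\infty$. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:pf3}

When $k$ is fixed we write $\mu=\tau_k\gamma_{k-1}$, $\zeta=\psi_k/\tau_k$ and $w=v_k/\tau_k$. By (A1), $\E_k\mu R_k|\zeta|^2<\infty$, so
\[
\alpha_k(J)=\E_k\,\mu R_k\big(|\zeta|^2\ind\{|\zeta|>J\}\big)\to0\quad\text{almost surely}.
\]
We prove that $\Rup\le(1+\epsilon)\sigma_*^2$ whenever
\begin{equation}\label{eq:floor}
\epsilon_N\to\epsilon\in[0,1]\qquad\text{and}\qquad\{J^{-1}+\alpha_k(J)\}/\epsilon_N\xrightarrow{\ \Prob\ }0\quad\text{for all }k .
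\end{equation}
This holds for constant $\epsilon_N$. It holds for $\epsilon_N=1/\log N$ under (A2), since then $\alpha_k(J)\log J\to0$. In general, choose $\delta_N\to0$ with $\Prob\{J^{-1}+\max_k\alpha_k(J)>\delta_N\}\to0$, and take $\epsilon_N=1\wedge\sqrt{\delta_N}$. With Theorem~\ref{th:lower}, parts i) and ii) will follow.

\medskip\noindent\textbf{Step 0: reductions.}
Fix $c$ and any sequence of kernels $R'$ admitted in $r_N(c)$. Each call has Kullback--Leibler divergence at most $c^2/N$ from its unperturbed version. By the chain rule and Pinsker's inequality, answering the $o(N)$ auxiliary calls by $R$ changes the law of the run by $o(1)$ in total variation. We may therefore assume that only the main calls use $R'$. Primes denote quantities defined from $R'$, and for the main run $D_k$ is centred with $R_k'$.

For large $N$ we have $R'_k\le2R_k$ and $\E[\gamma_k^N|Y]=\gamma_k'\le2\gamma_k$. By construction,
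\begin{equation}\label{eq:rho}
\rho_C\ge\frac{1-J/N}{1+\epsilon_N}\Big(\frac{\hat\sigma_C}{\hat s}+\frac{\epsilon_N}{\mu^N1}\Big)\ge\frac{\epsilon_N}{4\mu^N1}.
\end{equation}
So Lemma~\ref{lem:L1} applies with $\delta=\epsilon_N/4$, and $N\epsilon_N\to\infty$ by \eqref{eq:floor}.

It follows that $D_k(\varphi)\to0$ in probability for every $\varphi\in\mathsf L^1(\gamma_{k-1}R_k)$. Indeed, the lemma handles $\varphi\ind\{|\varphi|\le K\tau_k\}$, and the remainder has a small conditional first moment given $Y$ when $K$ is large. Now $\gamma^N_kF=D_k(G_kF)+\gamma^N_{k-1}R_k'(G_kF)$ and $|R'_k\varphi-R_k\varphi|\le cN^{-1/2}R_k|\varphi|$. Induction on $k$ gives
\begin{equation}\label{eq:lln}
\gamma_k^NF\xrightarrow{\ \Prob\ }\gamma_kF\quad\text{for every }F\in\mathsf L^1(\gamma_k),\text{ possibly depending on }Y .
\end{equation}

\medskip\noindent\textbf{Step 1: accuracy of the probes.}
Put $\sigma_C^2=\E_k\tr\Cov_{\mu^N_CR_k}\zeta$, and regard $\sigma$ and $\hat\sigma$ as functions that are constant on cells. We claim that
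\begin{equation}\label{eq:probe}
\mu^N(\hat\sigma-\sigma)^2/\epsilon_N\xrightarrow{\ \Prob\ }0 .
\end{equation}

First fix the record $y$ of a probe, and let $\mathrm E$ and $\mathrm P$ refer to its runs of the reference filter. Put $S=\sum_lB_l^{1/2}$ and
\[
d=\sum_i\big\{|\check Z_{m_i}-Z_{m_i}|+|\check\gamma_{m_i}(f_i-\theta_i)|\big\}/Z_{m_i}.
\]
By \eqref{eq:tele} and Lemma~\ref{lem:L1}, $\mathrm Ed\le2pSM^{-1/2}$.

Next let $\psi^\circ_i(x')=\Gamma_{m_i}(f_i-\theta_i)/Z_{m_i}$ and $\gamma_l^{x'}=\mathrm E\Gamma_l$. The same two results, applied to the run started at $x'$, give
\[
\mathrm E|\psi_i^\circ(x')-\psi_{k,i}(x')|\le M^{-1/2}\sum_{l>k}\big\{\gamma^{x'}_{l-1}\tau_l\;\gamma^{x'}_{l-1}(\tau_l^{-1}R_l\psi_{l,i}^2)\big\}^{1/2}.
\]
Since $\int\gamma_{k-1}R_k(\ud x')\gamma_l^{x'}=\gamma_l$ for $l\ge k$, the Cauchy--Schwarz inequality yields $\gamma_{k-1}R_k\mathrm E|\psi_i^\circ-\psi_{k,i}|\le SM^{-1/2}$.

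On $\{d\le1/2\}$, both $|Z_{m_i}/\check Z_{m_i}-1|$ and $|\check\theta_i-\theta_i|$ are at most $2d$. Hence $|\hat\psi_i-\psi_i^\circ|\le4d\,\Gamma_{m_i}\bar f_i/Z_{m_i}$ on this event. The variable $\Gamma_{m_i}\bar f_i/Z_{m_i}$ is independent of $d$ and has mean $\bar\psi_{k,i}(x')$, and $\gamma_{k-1}R_k\bar\psi_{k,i}\le S$. As $\Pi_J$ is a contraction with range of diameter $2J$,
\begin{align*}
\mu R_k\mathrm E|\hat\zeta-\Pi_J\zeta|^2
&\le4J^2\,\mu1\;\mathrm P(d>1/2)+2J\,\gamma_{k-1}R_k\mathrm E\big[|\hat\psi-\psi_k|\ind\{d\le1/2\}\big]\\
&\le K_p(1+\mu1)(S+S^2)J^2M^{-1/2},
\end{align*}
where $K_p$ depends only on $p$. Here $J^2M^{-1/2}=1/J$ and $\E_kS^2<\infty$. Thus $e=\E_k\mathrm E|\hat\zeta-\zeta|^2$ satisfies
\[
\mu R_ke\le K(Y_{0:k})/J+2\alpha_k(J)
\]
with $K(Y_{0:k})$ finite almost surely.

Now condition on $Y_{0:k}$ and the earlier rounds, and let $\tilde\sigma_C^2$ be the mean of a probe of $C$. Since $\sigma_C^2$ is the mean of $\frac12|\zeta(x')-\zeta(x'')|^2$, Minkowski's inequality gives $(\tilde\sigma_C-\sigma_C)^2\le2\mu^N_CR_ke$. A probe lies in $[0,2J^2]$, so $\hat\sigma_C^2$ has variance at most $2\tilde\sigma_C^2/J$. Using $|\hat\sigma_C-\tilde\sigma_C|\le|\hat\sigma_C^2-\tilde\sigma_C^2|/\tilde\sigma_C$, we see that $(\hat\sigma_C-\tilde\sigma_C)^2$ has mean at most $2/J$. Summing over cells and using $\E[\mu^N|Y]\le2\mu$, we obtain
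\[
\E\big[\mu^N(\hat\sigma-\sigma)^2\,\big|\,Y_{0:k}\big]\le8\mu R_ke+8\mu1/J .
\]
With \eqref{eq:floor} this proves \eqref{eq:probe}.

Exact draws from $\Lambda_k$ are not essential. Suppose that $\Lambda$ is the law of the record under the state space model and that each time is some $m_i$. Select one particle, according to its weight, from a fresh reference filter run on $Y_{0:k}$ with $M$ particles, and simulate the model forward from it. By unbiasedness, the law of that particle is within $\mathrm E|1-\check Z_k/Z_k|=O(M^{-1/2})$ of $\phi_k$ in total variation. This changes each $\tilde\sigma_C^2$ by $O(1/J)$, with a constant depending only on the record, so \eqref{eq:probe} persists.

\medskip\noindent\textbf{Step 2: the allocation.}
Regard $u=R_k\zeta$ as a function on $\X^k$ with values in the Hilbert space $\mathbb H=\mathsf L^2(\Lambda_k;\R^p)$. By the law of total variance,
\[
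\sigma_C^2=\mu_C^Nw^2+\min_{z\in\mathbb H}\mu_C^N\|u-z\|_{\mathbb H}^2 .
\]
Let $w_J$ and $u_J$ be the $\mu$-averages of $w$ and $u$ over the cells. By martingale convergence they tend to $w$ and $u$ in $\mathsf L^2(\mu)$. The last display gives $|\sigma_C-w_J|\le\|w-w_J\|_{\mathsf L^2(\mu_C^N)}+\|u-u_J\|_{\mathsf L^2(\mu_C^N)}$ on $C$. Hence
\[
\|\sigma-w\|_{\mathsf L^2(\mu^N)}\le2\|w-w_J\|_{\mathsf L^2(\mu^N)}+\|u-u_J\|_{\mathsf L^2(\mu^N)}\xrightarrow{\ \Prob\ }0,
\]
again because $\E[\mu^N|Y]\le2\mu$. With \eqref{eq:lln} and \eqref{eq:probe} we get $\mu^N|\hat\sigma-w|\to0$ and $\hat s\to\mu w=s_k$ in probability.

Put $U_k=\mu^N(\sigma^2/\rho)$. Write $\sigma=\hat\sigma+(\sigma-\hat\sigma)$ and use Minkowski's inequality, \eqref{eq:rho} and \eqref{eq:probe}:
\begin{equation}\label{eq:U}
U_k\le\frac{1+\epsilon_N}{1-J/N}\Big[\hat s+\Big\{\frac{\mu^N1\;\mu^N(\hat\sigma-\sigma)^2}{\epsilon_N}\Big\}^{1/2}\Big]^2=(1+\epsilon)s_k^2+o_\Prob(1).
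\end{equation}
No rate is needed for the convergence of $w_J$ and $u_J$, and this is why no smoothness is assumed.

\medskip\noindent\textbf{Step 3: the risk.}
The conditional covariance of $\sqrt ND_k(\psi_k)$ given $\mathcal F_k$ is
\[
V_k^N=\sum_C\frac{\mu^N(C)}{\rho_C}\Cov_{\mu_C^NR'_k}\zeta .
\]
A variance is the least mean square deviation from a constant, and $R_k'\le(1+c/\sqrt N)R_k$. Therefore $\E[\tr V_k^N|\mathcal G_k]\le(1+c/\sqrt N)U_k$.

Fix $\eta>0$ and let $\Omega_k=\{U_k\le(1+\epsilon)s_k^2+\eta\}\in\mathcal G_k$. By \eqref{eq:U}, $\Prob(\Omega_k)\to1$. The terms of $T_N=\sqrt N\sum_k\ind_{\Omega_k}D_k(\psi_k)$ are martingale differences, so
\[
\E|T_N|^2\le(1+c/\sqrt N)\{(1+\epsilon)\sigma_*^2+(n+1)\eta\}.
\]

The perturbation changes each $H_{k,m}F$ by at most $O(N^{-1/2})H_{k,m}|F|$. It changes $Z_m$ by a factor $1+O(N^{-1/2})$ and $\theta_i$ by $O(N^{-1/2})\phi_{m_i}\bar f_i$. Thus $|\psi_k'-\psi_k|\le K(Y)N^{-1/2}|\bar\psi_k|$ with $K(Y)$ finite, and Lemma~\ref{lem:L1} gives $\sqrt ND_k(\psi_k'-\psi_k)\to0$ in probability. By \eqref{eq:tele} and \eqref{eq:lln}, with probability tending to one,
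\[
\sqrt N(\hat\theta_i-\theta_i')=\frac{Z'_{m_i}}{\gamma^N_{m_i}1}\sqrt N\sum_kD_k(\psi'_{k,i})=T_{N,i}+o_\Prob(1).
\]
The function $c\wedge|\cdot|^2$ is bounded and uniformly continuous, and the sequence $R'$ was arbitrary. Hence $\limsup_Nr_N(c)\le(1+\epsilon)\sigma_*^2+(n+1)\eta$. Letting $\eta\to0$ and $c\to\infty$ proves i) and ii).

\medskip\noindent\textbf{Step 4: the CLT.}
Now let $R'=R$ and $\epsilon=0$. Put $\Sigma=\Cov_{R_k}\zeta$, so that $\E_k\tr\Sigma=w^2$. The $k$th term of $V$ is $V_k=s_k\mu(\Sigma/w)$, and $\E_k\tr V_k=s_k^2$. We first show that $V_k^N\to V_k$ in probability. On $\{s_k=0\}$ this follows from \eqref{eq:U}, so we work on $\{s_k>0\}$.

Rounding the $N_C$ changes $\rho$ by at most $J/N$ in $\mathsf L^1(\mu^N)$. Step~2 therefore gives $\mu^N|\rho-w/s_k|\to0$ in probability, which is the first assertion of iii). For $\eta>0$ and $F\in\mathsf L^1(\mu)$ it follows that
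\[
\mu^N\frac{F}{\rho+\eta}\xrightarrow{\ \Prob\ }\mu\frac{F}{w/s_k+\eta}.
\]
For bounded $F$ this is immediate from \eqref{eq:lln}, and the general case follows by truncation.

By the law of total covariance, $V_k^N-\mu^N\{\Sigma/(\rho+\eta)\}$ is positive semidefinite. Given $\mathcal G_k$, its trace has mean
\[
U_k-\mu^N\frac{w^2}{\rho+\eta}\le s_k^2-\mu\frac{w^2}{w/s_k+\eta}+o_\Prob(1).
\]
As $\eta\downarrow0$, the difference of the first two terms on the right tends to zero, and $\mu\{\Sigma/(w/s_k+\eta)\}\to V_k$. The conditional Markov inequality now gives $V_k^N\to V_k$.

Given $\mathcal F_k$, $\sqrt ND_k(\psi_k)$ is the centred sum of the independent vectors $\zeta(\xi')/(\sqrt N\rho_C)$. By \eqref{eq:rho}, $1/\rho\le K_N=4\mu^N1/\epsilon_N$. Their Lindeberg sum at level $\eta$ is thus at most
\[
K_N\,\mu^NR_k\big(|\zeta|^2\ind\{|\zeta|>\eta\sqrt N/K_N\}\big).
\]
With probability tending to one, $\eta\sqrt N/K_N\ge J$. So this bound tends to zero in probability by \eqref{eq:floor}. The Lindeberg--Feller theorem, applied along almost surely convergent subsequences, gives
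\[
\E\big[e^{\mathrm i\sqrt N\lambda\cdot D_k(\psi_k)}\,\big|\,\mathcal F_k\big]\xrightarrow{\ \Prob\ }e^{-\lambda\cdot V_k\lambda/2}.
\]
The limits are functions of $Y$ alone. Conditioning successively on $\mathcal F_n,\dots,\mathcal F_0$ and using bounded convergence proves the assertion for $\sqrt N\Delta$. By \eqref{eq:lln} it holds for $\sqrt N(\hat\theta-\theta)$ as well. \qed

\subsection{Proof of Theorem~\ref{th:impossible}}\label{sec:pf4}

In the model \eqref{eq:family} we have $\theta=\int_0^1h$, $v_1=x_0^2$ and $\sigma_*^2=\Var h(X_0)+1/9$. We show that finite risk on all of $\mathcal H$ forces too many calls near $x_0=0$.

Let $P_h$ be the law of the seed and the answers. For integers $K\ge1$ put
\[
\mathcal H_K=\big\{h:\ P_h(\sqrt N|\hat\theta-\textstyle\int h|>K)\le1/10\text{ for all }N\ge K\big\}.
\]
If $h_j\to h$ in $\mathcal H$, then $\int h_j\to\int h$. For each $N$, the likelihood ratio $\ud P_{h_j}/\ud P_h$ tends to one pointwise, so $P_{h_j}\to P_h$ in total variation by Scheff\'e's lemma. Hence $\mathcal H_K$ is closed. Since $\Rup<\infty$ everywhere, Markov's inequality shows that these sets cover $\mathcal H$. By Baire's theorem the union of their interiors is dense and open.

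Fix $h$ in the interior of some $\mathcal H_K$. There are $r_0,\delta>0$ such that $h+g\in\mathcal H_K$ whenever $g\in\mathcal H$ vanishes on $[r_0,1]$ and $\|g\|_2\le\delta$. Put $A=9K^2/\delta^2$, and let $I\subset(0,r_0)$ be an open interval of length $A/N$. The tent function $g$ on $I$ with $\|g\|_2=\delta$ has
\[
\int g=\tfrac{\sqrt3}{2}\,\delta\sqrt{A/N}>2K/\sqrt N .
\]
For $N\ge K$, the total variation distance between $P_h$ and $P_{h+g}$ is therefore at least $4/5$. The two laws agree on the event that $R_1$ is never called in $I$. So, under $P_h$, the interval $I$ receives a call with probability at least $4/5$.

Fix $0<r<r_0$ and $L>0$, and apply Lemma~\ref{lem:vt} with $p=q=1$ and
\[
b_0=\Pi_Lh(x_0)-\int_0^1\Pi_Lh,\qquad b_1=\frac13\ind\{r<x_0\le1\}\,\Pi_L\Big(\frac{x_1-h(x_0)}{x_0^2}\Big).
\]
We have $R_0b_0^2\le\Var h(X_0)$ and $R_1b_1^2\le\frac19\ind\{x_0>r\}$. The Kullback--Leibler divergence of the run under $R^\beta$ from $P_h$ is thus at most $\beta^2\sigma_*^2\{1+o(1)\}$. For $|\beta|\le\beta_0=1/(2\sigma_*)$ and large $N$, Pinsker's inequality bounds their total variation distance by $2/5$. Each interval $I$ as above then receives a call with probability at least $2/5$ under $R^\beta$.

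The interval $(0,r)$ contains $\lfloor rN/A\rfloor$ disjoint such intervals, and only $o(N)$ calls are auxiliary. For $a\ge2\beta_0$ the prior gives $[-\beta_0,\beta_0]$ mass at least $\beta_0/a$. Under $\bar\E$, the mean number of main calls to $R_1$ in $(0,r)$ is therefore at least $\{\kappa r/a-o(1)\}N$, where $\kappa=2\beta_0/(5A)$ does not depend on $r$, $a$ or $L$. These calls contribute nothing to the last term in Lemma~\ref{lem:vt}. Letting $L\to\infty$, we obtain
\begin{align*}
\Rlo&\ge2\Var h(X_0)+\frac29(1-r^3)-\frac{\pi^2}{a^2}-\Var h(X_0)-\frac19\Big(1-\frac{\kappa r}a\Big)\\
&=\sigma_*^2+\frac{\kappa r}{9a}-\frac29r^3-\frac{\pi^2}{a^2}.
\end{align*}
As in the admissibility argument of \citet{B}, a gain of order $1/a$ competes with a prior cost of order $1/a^2$. With $a=r^{-3/2}$ the bound becomes $\sigma_*^2+\kappa r^{5/2}/9-O(r^3)$, which exceeds $\sigma_*^2$ for small $r$. \qed

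\end{document}
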